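# Exponent of the Self-Similar Wave in Bose-Einstein Condensation of a Trapped Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the explosion-like wave in energy space that starts the condensation of a trapped Bose gas, using the ergodic kinetic equation with density of states $\propto\varepsilon^\gamma$. The wave leaves behind a distribution $\varepsilon^{-\alpha}$. For the harmonic trap ($\gamma=2$) the accepted value is $\alpha\approx1.6$, and the known limits are $1<\alpha<3$. We prove that $\alpha<3/2$ for every $\gamma\ge2$, provided the profile obeys simple convexity conditions. For all sufficiently large $\gamma$ we construct the wave, verify these conditions, and obtain $\alpha=3/2-\kappa/\gamma^2+O(\gamma^{-3})$, with $\kappa\approx0.325$ in closed form. The criterion for superfluid turbulence in a trap changes accordingly.

## I. INTRODUCTION

A strongly non-equilibrium Bose gas approaches condensation through a self-similar wave that runs towards zero energy and arrives there at a finite time $t_*$ [1–3]. The exponent $\alpha$ of this wave fixes the law of condensate growth. In a trap it also enters the parameter that decides whether superfluid turbulence forms. It does not follow from dimensional analysis, but is the eigenvalue of a nonlinear problem.

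For a homogeneous gas, Svistunov's limits are $1<\alpha<3/2$ [1], and computations give values between $1.22$ and $1.24$ [4–6]. Finite-time blow-up was proved by Escobedo and Velázquez [7], whose recent account [8] lists the existence of the self-similar profile as unproved.

Less is known for a harmonic trap. There the same reasoning gives only $1<\alpha<3$ [2], and the constant-flux exponent is $5/3$. Lee and Gardiner fitted the value $1.61$ to a simulated distribution [9]. References [1,2] adopt $\alpha\approx1.6$ on the basis of the simulations [10]. We know of no sharper analytic result for a trap.

Here we show that the natural exponent of the trap problem is $3/2$, and that $\alpha$ lies below it. A shift of the solution in time and a shift in energy are both positive perturbations. They grow at the same rate when $\alpha=3/2$. The energy shift is not an exact symmetry, but its defect has a definite sign, and this produces the inequality.

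Comparing a solution with its translate is a classical device [11]. The positive form of the collision integral that we use is due to Lu [12] and to Escobedo and Velázquez [7]. Anomalous exponents have been obtained by perturbing an explicit solution in nonlinear diffusion and in coagulation [13].

The two results have different status. The construction for large $\gamma$ assumes nothing beyond the kinetic equation. The bound for the harmonic trap is conditional: we do not prove that a wave exists at $\gamma=2$, or that it has the assumed shape.

Section II states the results, Sections III and IV prove them, and Section V applies them to the ordering scenario.

## II. KINETIC REGIME

In a three-dimensional potential $V\propto r^\nu$ the density of states is proportional to $\varepsilon^\gamma$, with $\gamma=1/2+3/\nu$. As in [1,2], we use the ergodic approximation and assume large occupation numbers. In suitable units of time the kinetic equation [10,14] is $\partial_t n=Q[n]$, where

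$$
Q[n](\varepsilon_1)=\iint\Big(\frac{\varepsilon_{\min}}{\varepsilon_1}\Big)^{\gamma}I\,d\varepsilon_3\,d\varepsilon_4,\qquad
I=n_1n_2n_3n_4\Big(\frac1{n_1}+\frac1{n_2}-\frac1{n_3}-\frac1{n_4}\Big). \tag{1}
$$

Here $\varepsilon_2=\varepsilon_3+\varepsilon_4-\varepsilon_1$, all four energies are positive, and $\varepsilon_{\min}$ is the least of them.

The substitution $n=A\varepsilon_0^{-\alpha}f(\varepsilon/\varepsilon_0)$, with $\varepsilon_0\propto(t_*-t)^{1/(2\alpha-2)}$, gives

$$
\lambda(xf'+\alpha f)=Q[f],\qquad \lim_{x\to\infty}x^\alpha f(x)\in(0,\infty). \tag{2}
$$

By a *wave* we mean a positive solution $f\in C^2[0,\infty)$ of (2) with $\alpha>1$ and $\lambda>0$. The shape conditions are:

- (a) $f$ and $1/f$ are convex;
- (b) $x^2f$ is nondecreasing;
- (c) $x^3f$ is convex (required only if $\gamma>2$).

**Result A.** *For $\gamma\ge2$, every wave obeying these conditions has $\alpha<3/2$.*

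**Result B.** *For every sufficiently large $\gamma$ there is a wave obeying (a)–(c). Its profile tends to $(1+x)^{-3/2}$ as $\gamma\to\infty$, and*

$$
\alpha=\frac32-\frac{\kappa}{\gamma^2}+O(\gamma^{-3}),\qquad
\kappa=\frac{167-240\ln2}{35\,(7-10\ln2)(9\pi^2-88)}\approx0.325 . \tag{3}
$$

To interpret the conditions, define a local exponent $q(x)$ by $ff''/f'^2=1+1/q$. For a shifted power $(x+x_0)^{-q}$ it equals $q$. All three conditions hold if

$$
1\le q(x)\le2 . \tag{4}
$$

Indeed, (4) says that $1/f$ is convex and $f^{-1/2}$ is concave. This gives (a), (b), and $(x^3f)''\ge\frac32xf\,(2+xf'/f)^2$. The range (4) extends from the equilibrium exponent to the energy-cascade exponent of the harmonic trap, and contains both $1.6$ and $5/3$.

Both proofs rest on a splitting of the collision integral. When $\varepsilon_1$ is the least energy, the three terms of $I$ containing $n_1$ integrate to zero. The other collisions are labelled by $s=\varepsilon_{\min}<\varepsilon_1$. Thus $Q=G+R$, where

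$$
G(x)=\int_0^\infty\!\!\int_0^\infty f(x+y)f(x+y')f(x+y+y')\,dy\,dy',\qquad
R(x)=\int_0^x\Big(\frac sx\Big)^\gamma B(s,x)\,ds, \tag{5}
$$

$$
B=[f(s)+f(x)]P_1+2[f(s)-f(x)]P_2-4f(s)f(x)P_3, \tag{6}
$$

$$
P_1=\int_s^xf(y)f(x+s-y)\,dy,\quad P_2=\int_s^\infty f(y)f(y+x-s)\,dy,\quad P_3=\int_s^xf(y)\,dy .
$$

The linearization of $Q$ at $f$ has the form

$$
(Le)(x)=a(x)e(x)+\int_0^\infty K(x,u)e(u)\,du,\qquad
a(x)=\int_0^x\Big(\frac sx\Big)^\gamma[P_1-2P_2-4f(s)P_3]\,ds .
$$

The kernel $K$ is continuously differentiable in $u$ on each side of the diagonal. For $u>x$,

$$
K(x,u)=C(x,u)+2\int_0^x\Big(\frac sx\Big)^\gamma[f(s)-f(x)]\,[f(u+x-s)+f(u-x+s)]\,ds, \tag{7}
$$

where the contribution of $G$ is

$$
C(x,u)=\int_x^uf(y)f(u+x-y)\,dy+2\int_x^\infty f(y)f(y+u-x)\,dy . \tag{8}
$$

Put $z=1+x$, and suppose that $\gamma\ge2$ and $f=O(z^{-q})$ with a constant $q\in(1,2)$. Then $P_1$ and $P_2$ are $O(z^{-q}(1+s)^{1-q})$, and $P_3=O((1+s)^{1-q})$. Since $1+s\ge zs/x$, it follows that

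$$
Q=O(z^{2-3q}),\qquad a=O(xz^{1-2q}). \tag{9}
$$

## III. UPPER LIMIT FOR THE EXPONENT

We now prove Result A. Conditions (a) and (b) imply $f'<0$, $x|f'|\le2f$ and $\alpha\le2$. Perturbations will be compared through the integrated distribution

$$
F[e](x)=\int_0^x(x-y)\,y^\gamma e(y)\,dy .
$$

The symmetries of the collision process give, for a test function $\varphi$,

$$
\int\varphi\,\varepsilon^\gamma Q\,d\varepsilon=\iiint\varepsilon_{\min}^\gamma\,f_2f_3f_4\,(\varphi_1+\varphi_2-\varphi_3-\varphi_4)\,d\varepsilon_2\,d\varepsilon_3\,d\varepsilon_4 .
$$

Take $\varphi=(x-\varepsilon)_+$ and order the three integration variables. All integrals converge absolutely because $f$ is bounded and integrable. For $D=F[Q]$ we obtain

$$
D(x)=2\!\!\iiint\limits_{y_1<y_2<y_3}\!\!f(y_1)f(y_2)f(y_3)\Big[y_1^\gamma\,(y_2-y_1-|y_3-x|)_++(y_0)_+^\gamma\,\Theta\Big]dy_1dy_2dy_3>0, \tag{10}
$$

where $y_0=y_1+y_2-y_3$ and $\Theta=[\min(x-y_0,\,y_3-y_2,\,y_3-x)]_+$.

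*The two shifts.* Scale invariance and cubic homogeneity give $L[xf']=xQ'-2Q$ and $Lf=3Q$. Differentiating (1) at fixed energy differences gives

$$
Q'=Lf'-S,\qquad
S(\varepsilon_1)=-\gamma\iint\Big(\frac{\varepsilon_{\min}}{\varepsilon_1}\Big)^\gamma\Big(\frac1{\varepsilon_{\min}}-\frac1{\varepsilon_1}\Big)I\,d\varepsilon_3\,d\varepsilon_4 .
$$

Let $\mathcal Me=\lambda(xe'+\alpha e)-Le$. Combining these identities with (2), we find

$$
\mathcal MQ=-\lambda(2\alpha-2)Q,\qquad \mathcal M(-f')=\lambda f'+S . \tag{11}
$$

*The sign of the defect.* Order the four energies as $y_0<y_1<y_2<y_3$, with $y_0+y_3=y_1+y_2$. Symmetrization gives

$$
F[S](x)=2\gamma\iiint y_0^\gamma\,J\,[\psi(y_1)+\psi(y_2)-\psi(y_3)]\,dy_0\,dy_1\,dy_2,
$$

$$
J=\Big[\frac1{f(y_0)}+\frac1{f(y_3)}-\frac1{f(y_1)}-\frac1{f(y_2)}\Big]\prod_{i=0}^3f(y_i),\qquad
\psi(y)=\Big(\frac1{y_0}-\frac1y\Big)(x-y)_+ .
$$

Convexity of $1/f$ gives $J\ge0$. The first factor of $\psi$ is concave and vanishes at $y_0$, so it is subadditive in $y-y_0$. The second factor is nonincreasing. Hence $\psi(y_3)\le\psi(y_1)+\psi(y_2)$.

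For $y_1<x$ and $y_2$ large, both $J$ and the bracket containing $\psi$ are strictly positive, because $1/f$ is not affine. Therefore

$$
F[S](x)>0\quad\text{for all }x>0 . \tag{12}
$$

*Positivity of the linearization.* Let $e$ be continuous, with $e=O(f)$ and $\Psi=F[e]\ge0$. Since $\Psi''=u^\gamma e$,

$$
F[Le](x)=\int_0^\infty k(x,u)\Psi''(u)\,du,
$$

where

$$
k(x,u)=u^{-\gamma}\frac{\delta D(x)}{\delta f(u)}=(x-u)_+a(u)+u^{-\gamma}\int_0^x(x-w)w^\gamma K(w,u)\,dw . \tag{13}
$$

The last term is continuously differentiable at $u=x$. So $k$ is continuous there, and $\partial_uk$ jumps by $a(x)$. We show that $k$ is convex in $u$ on each side of this point.

Consider first $u>x$, where we use (7). The second term of $K(w,u)$ is nonnegative, decreasing and convex in $u$, and it remains convex after multiplication by $u^{-\gamma}$.

The function $C(w,u)$ is the convolution of the even, unimodal function $t\mapsto f(w+|t|)$ with itself, evaluated at $\delta=u-w$. Hence $\partial_uC\le0$, and

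$$
\begin{aligned}
\partial_u^2C&=2\int_0^{\delta/2}f'(w+t)f'(u-t)\,dt-2\int_0^\infty f'(w+t)f'(u+t)\,dt\\
&\ge-2\int_{\delta/2}^\infty f'(w+t)f'(u+t)\,dt ,
\end{aligned}
$$

because $|f'|$ decreases. For $t\ge\delta/2$ we have $(w+t)(u+t)\ge3u^2/4$. Together with $|f'(y)|\le2f(y)/y$, this gives

$$
\partial_u^2C\ge-\frac{32}{3u^2}\int_0^\infty f(w+t)f(u+t)\,dt\ge-\frac{16}{3u^2}\,C .
$$

Since $\gamma(\gamma+1)-16/3\ge2/3$, we conclude that

$$
\partial_u^2k(x,u)\ge\frac23\,u^{-\gamma-2}\int_0^x(x-w)w^\gamma C(w,u)\,dw,\qquad u>x . \tag{14}
$$

For $u<x$ we vary (10) directly and find $k=2(k_1+k_2+k_3)$, where

$$
k_1=\iint_{y<y'}f(y)f(y')\,(y-u-|y'-x|)_+\,dy\,dy',
$$

$$
k_2=u^{-\gamma}\int_0^uy^\gamma f(y)\,Y(u-y)\,dy,\qquad Y(t)=\int f(y)\,(t-|y-x|)_+\,dy,
$$

$$
k_3=\int_0^u\Big(1-\frac ru\Big)^\gamma M(r)\,dr,\qquad M(r)=\int_x^\infty f(y)f(y-r)\min(r,y-x)\,dy .
$$

Here $k_1$ comes from setting $y_1=u$ in the first term of (10), and $k_2$ from setting $y_2=u$ or $y_3=u$ in that term. The function $k_3$ comes from setting $y_1=u$ or $y_2=u$ in the second term. Setting $y_3=u$ there gives $\Theta=0$.

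The integrand of $k_1$ is convex in $u$. The function $M$ increases with $r$ because $f$ decreases, so

$$
k_3'=\gamma\int_0^1(1-\theta)^{\gamma-1}\theta\,M(\theta u)\,d\theta
$$

increases with $u$. Thus $k_1$ and $k_3$ are convex.

For $k_2$ we have $Y(0)=Y'(0)=0$ and $Y''(t)=f(x-t)+f(x+t)$. By (a), $Y''$ is convex and nondecreasing on $(0,x)$. The same is then true of $\eta(t)=Y(t)/t^2=\int_0^1(1-\theta)Y''(\theta t)\,d\theta$. Now

$$
k_2=\int_0^1(1-\theta)^\gamma\theta^2\,\big[u^3f((1-\theta)u)\big]\,\eta(\theta u)\,d\theta .
$$

Under (b) and (c), the integrand is a product of positive, nondecreasing, convex functions of $u$. So $k_2$ is convex.

For $\gamma=2$, condition (c) is not needed. Since $Y''$ is nondecreasing, $Y$ is a positive superposition of the functions $(t-\tau)_+^2$ with $\tau\ge0$. For $u>\tau$, each of them contributes to $k_2''$ the amount

$$
2u^{-4}\int_\tau^u(y-\tau)^2f(y-\tau)\;y\,(3y-2u)\,dy .
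$$

The factor $y(3y-2u)$ changes sign at most once, from negative to positive, and its integral is $\tau^2(u-\tau)\ge0$. The other factor is nondecreasing by (b). So the contribution is nonnegative.

We may now integrate twice by parts. At the origin $k$ is bounded and $\Psi=O(u^{\gamma+2})$. At infinity $k=O(u^{-\gamma-\alpha})$ and $\Psi=O(u^{\gamma+2-\alpha})$. The first derivatives obey the corresponding bounds, so the boundary terms vanish. Dropping the nonnegative integral over $u<x$, we obtain

$$
F[Le](x)\ge a(x)\Psi(x)+\int_x^\infty\partial_u^2k(x,u)\,\Psi(u)\,du . \tag{15}
$$

*The comparison.* Suppose that $\alpha\ge3/2$. In (9), take $q=3/2$ if $\alpha=3/2$, and $1+\alpha/3<q<\alpha$ otherwise. Equation (2) then gives $x|f'|/f\to\alpha$. Consequently $Q/|f'|$ is bounded, and it tends to zero at infinity if $\alpha>3/2$.

Put $H=F[-f']$. The number

$$
v=\sup_{x>0}\frac{D(x)}{H(x)}
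$$

is finite and positive. If $\alpha>3/2$, then $D/H\to0$ at infinity, because $\int y^\gamma|f'|\,dy$ diverges.

Take $e=-vf'-Q$, so that $\Psi=vH-D\ge0$. By (11),

$$
\mathcal Me=-\lambda e+vS+\lambda(2\alpha-3)Q .
$$

Apply $F$, using $F[xe'+\alpha e]=x\Psi'-(\gamma+2-\alpha)\Psi$. With $\sigma=\gamma+1-\alpha$, relations (10), (12) and (15) give

$$
\lambda(x\Psi'-\sigma\Psi)-a\Psi\ge g,\qquad
g(x)=vF[S](x)+\int_x^\infty\partial_u^2k\,\Psi\,du>0 .
$$

By (9), $a(x)/x$ is integrable on $(0,\infty)$. Integrating the differential inequality therefore gives

$$
\Psi(x)\ge c\,x^\sigma\int_0^xy^{-\sigma-1}g(y)\,dy, \tag{16}
$$

where $c$ denotes a positive constant that may change from line to line.

In particular $\Psi>0$ for all $x>0$, and $\Psi\ge cx^\sigma$ for $x\ge1$. Using (14) on $1\le u\le2$, we get $g\ge cx^{\gamma+2}$ for $x\le1$. Then (16) gives $\Psi\ge cx^{\gamma+2}$ on the same interval.

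Near the origin $H=O(x^{\gamma+2})$. At infinity, $H=O(x^\sigma)$ if $\alpha=3/2$, while $\Psi/H\to v$ if $\alpha>3/2$. In both cases $\Psi\ge cH$ on the whole half-line. This means $D\le(v-c)H$, which contradicts the definition of $v$. Result A is proved.

## IV. STEEP DENSITY OF STATES

As $\gamma\to\infty$ the term $R$ disappears, and the remaining equation $\partial_tn=G[n]$ is invariant under energy shifts. Put $b=z^{-3/2}$. For $f=b$ the integrals in (8) are elementary:

$$
C(x,u)=z^{-2}\,\chi\Big(\frac{1+u}{z}\Big),\qquad
\chi(y)=\frac4{\sqrt y}\Big[\frac{y-1}{(y+1)^2}+\frac1{(1+\sqrt y)^2}\Big]. \tag{17}
$$

Let $L_0$ be the linearization of $G$ at $b$. It acts on powers by

$$
L_0z^{-r}=\ell(r)z^{-r-1},\qquad
\ell(r)=8\int_0^1t^{2r}\Big[\frac{1-t^2}{(1+t^2)^2}+\frac1{(1+t)^2}\Big]dt . \tag{18}
$$

We have $\ell(3/2)=12(3\ln2-2)$ and $G[b]=L_0b/3$. Hence $b$ solves the limiting form of (2) with

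$$
\alpha=\tfrac32,\qquad \lambda=\tfrac83(3\ln2-2).
$$

In the original variables this is the exact travelling wave $n=A[\varepsilon+\lambda A^2(t_*-t)]^{-3/2}$.

We keep this value of $\lambda$ and put $\mu(r)=\lambda r-\ell(r)$. This function is strictly increasing, and (18) gives

$$
\mu(\tfrac32)=-3\lambda,\quad \mu(\tfrac52)=0,\quad
\mu(\tfrac72)=\tfrac{196}5-56\ln2,\quad \mu'(\tfrac52)=5\pi^2-\tfrac{440}9 . \tag{19}
$$

*The perturbation.* Define $\|f\|_q=\max_{j\le2}\sup z^{q+j}|f^{(j)}|$. Let $X$ be the Banach space, with norm $\|\cdot\|_{5/4}$, of functions in $C^2[0,\infty)$ such that $z^{5/4+j}f^{(j)}\to0$ for $j\le2$. The operator

$$
(T_\alpha e)(x)=\int_0^1\theta^{\alpha-1}e(\theta x)\,d\theta
$$

inverts $x\partial_x+\alpha$. For $\alpha>5/4$ it is bounded on $X$ and smooth in $\alpha$, with $\partial_\alpha T_\alpha=-T_\alpha^2$. The differential equation in (2) becomes

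$$
\lambda f-T_\alpha G[f]=T_\alpha R[f]. \tag{20}
$$

Differentiation under the integral in (5) gives $\|G[f]\|_{7/4}=O(\|f\|_{5/4}^3)$.

To estimate $R$, write $R=\int_0^1\theta^\gamma\,xB(\theta x,x)\,d\theta$ and rescale the integration variable in $P_1$ and $P_3$ by $x$. Every factor then has the form $f(\theta'x+t)$ with $\theta\le\theta'\le1$ and $t\ge0$. Each $x$-derivative of such a factor gains $1/z$, and $1+\theta'x\ge\theta z$. Hence

$$
\|xB(\theta x,x)\|_{7/4}=O(\theta^{-15/4}\|f\|_{5/4}^3),\qquad
\|R[f]\|_{7/4}=O(\gamma^{-1}\|f\|_{5/4}^3). \tag{21}
$$

The same estimates hold for the associated trilinear maps.

For the smooth function $b$ we can also expand (6) about $s=x$:

$$
B=2(x-s)\Big[|b'(x)|\int_x^\infty b^2-b^3(x)\Big]+\dots=-\tfrac12(x-s)z^{-9/2}+\dots
$$

Each $\theta$-derivative costs at most a factor $1/\theta$ in (21). The remainder in $xB(\theta x,x)$ therefore has norm $O((1-\theta)^2\theta^{-6})$, and

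$$
R[b]=-\frac{x^2z^{-9/2}}{2\gamma^2}+O(\gamma^{-3})\quad\text{in }\|\cdot\|_{7/4}. \tag{22}
$$

*The linear problem.* Write $T=T_{3/2}$. The derivative of the left side of (20) at $(f,\alpha)=(b,3/2)$ is

$$
(h,\beta)\mapsto(\lambda-TL_0)h+\lambda\beta\,Tb . \tag{23}
$$

The function $\chi$ is smooth on $[1,\infty)$, with $y^j\chi^{(j)}=O(y^{-3/2})$. So $L_0$ gains one derivative and one power of decay, and it is compact on $X$. Thus $\lambda-TL_0$ is a Fredholm operator of index zero. Its kernel contains the scaling mode $h_0=xb'+b$, for which $h_0(0)=1$.

Let $\Lambda$ be any continuous functional that annihilates the range of $\lambda-TL_0$, and put $m(r)=\Lambda(Tz^{-r})$ for $r>5/4$. By (18),

$$
(\lambda-TL_0)z^{-r}=T\big[\lambda(\tfrac32-r)z^{-r}+\mu(r)z^{-r-1}\big],
$$

and therefore

$$
\lambda(r-\tfrac32)\,m(r)=\mu(r)\,m(r+1). \tag{24}
$$

Evaluate (24) at $r=3/2$, differentiate it at $r=3/2$ and at $r=5/2$, and evaluate it at $r=7/2$. With (19), this gives in turn

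$$
m(\tfrac52)=0,\quad m'(\tfrac52)=-\frac{m(\frac32)}3,\quad
m(\tfrac72)=-\frac{\lambda\,m(\frac32)}{3\mu'(\frac52)},\quad
m(\tfrac92)=\frac{2\lambda\,m(\frac72)}{\mu(\frac72)} . \tag{25}
$$

If $m(3/2)=0$, then (24) and (25) give $m(3/2+j)=0$ for every integer $j\ge0$. Since $\Lambda(z^{-r})=(3/2-r)m(r)+r\,m(r+1)$, the functional then vanishes on all the powers $z^{-3/2-j}$.

These powers span a dense subspace of $X$. Indeed, compactly supported functions $h$ are dense, and for such $h$ the function $z^{3/2}h$ can be approximated in $C^2[0,1]$ by polynomials in $1/z$. So $m(3/2)=0$ forces $\Lambda=0$.

It follows that the cokernel is one-dimensional and that $Tb$ is not in the range. The kernel is then spanned by $h_0$. Hence (23), restricted to $h(0)=0$, is an isomorphism onto $X$.

*The solution.* By (21), the right side of (20) has $C^1$ norm $O(\gamma^{-1})$ near $(b,3/2)$. By (22), its value at that point is $O(\gamma^{-2})$. For large $\gamma$, the contraction principle therefore gives a locally unique solution with $f(0)=1$. The corrections $h=f-b$ and $\beta=\alpha-3/2$ are $O(\gamma^{-2})$ and satisfy

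$$
(\lambda-TL_0)h+\lambda\beta\,Tb=TR[b]+O(\gamma^{-3}).
$$

Apply a nonzero $\Lambda$, and use $x^2z^{-9/2}=z^{-5/2}-2z^{-7/2}+z^{-9/2}$ together with (25). We find

$$
\beta=-\frac{1-\lambda/\mu(\frac72)}{3\mu'(\frac52)}\,\gamma^{-2}+O(\gamma^{-3}).
$$

Inserting (19) gives (3).

It remains to check the tail and the shape. By (20), $x^\alpha f=\lambda^{-1}\int_0^xy^{\alpha-1}Q\,dy$, and $\|Q\|_{7/4}$ is bounded uniformly in $\gamma$. Thus $f=A_\gamma x^{-\alpha}+O(x^{-7/4})$ with $A_\gamma\to1$. The remainder estimate is uniform in $\gamma$ and may be differentiated twice.

On bounded intervals $f\to b$ in $C^2$. Hence $f>0$ for large $\gamma$, and $ff''/f'^2\to5/3$ uniformly on $[0,\infty)$. So (4) holds, and Result B is proved.

## V. KNUDSEN REGIME

We finish by inserting the results into the scenario of [1,2]. The statements of this section are scaling estimates, with the same status as that scenario.

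At the head of the wave the collision rate is $\tau_{\rm coll}^{-1}\sim m^3U^2A^2\varepsilon_0^{2-2\alpha}$, where $m$ is now the particle mass and $U$ is the interaction vertex. Consider $N$ particles of typical energy $\varepsilon_{\rm in}\gg\omega_0$ in a harmonic trap of frequency $\omega_0$. Superfluid turbulence forms when the parameter $p$ of [1] is large. For a wave obeying (a) and (b), Result A gives

$$
p=N^2\omega_0m^3U^2\Big(\frac{\omega_0}{\varepsilon_{\rm in}}\Big)^{6-2\alpha}<\frac{N^2m^3U^2\omega_0^4}{\varepsilon_{\rm in}^3}. \tag{26}
$$

The right side does not contain $\alpha$, and it must be large for that regime to occur. The value $\alpha=1.6$ overestimates $p$ by more than a factor $(\varepsilon_{\rm in}/\omega_0)^{1/5}$. The other predictions change as follows.

| Quantity | Exponent | With $\alpha=1.6$ | With Result A |
|---|---|---|---|
| Front $\varepsilon_0$, as a power of $t_*-t$ | $1/(2\alpha-2)$ | $5/6$ | $>1$ |
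| Energy of Knudsen breakdown, as a power of $p$ | $1/(2\alpha-2)$ | $5/6$ | $>1$ |
| Condensate number for $p\ll1$, as a power of $t-t_*$ | $(3-\alpha)/(2\alpha-2)$ | $7/6$ | $>3/2$ |

In particular, the front reaches zero energy with vanishing speed, whereas $\alpha=1.6$ would give it infinite speed. Extrapolating (3) to $\gamma=2$ suggests $\alpha\approx1.42$, though we have no error bound for this number. The published slopes near $1.6$ were obtained over finite energy ranges. They can be the asymptotic exponent only if the profile violates (a) or (b).

The bound also reveals a regime absent from the harmonic case. In a potential $V\propto r^\nu$ the orbital frequency scales as $\omega\propto\varepsilon^{1/2-1/\nu}$, so the Knudsen parameter at the front behaves as

$$
\omega\,\tau_{\rm coll}\propto\varepsilon_0^{\,2\alpha-3/2-1/\nu}. \tag{27}
$$

For $\nu\le2/3$ and $\alpha<3/2$ the exponent is negative, and the Knudsen condition improves as the wave advances. This applies, with no shape assumption, to the waves of Result B. A gas that starts in the Knudsen regime in such a trap stays in it until the discreteness of the levels stops the wave. The route to superfluid turbulence through Knudsen breakdown is then closed.
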